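\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\newcommand{\fgpBim}{{\sf Bim_{fgp}}}
\newcommand{\Hilb}{{\sf Hilb}}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
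\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Intermediate Algebras of C*-discrete Inclusions:\\ reconstruction and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the categorical reconstruction of C*-discrete inclusions to their intermediate C*-algebras. Over a simple separable base, and without irreducibility, every intermediate algebra is projective-quasi-regular and lies between the crossed product by a unique C*-subalgebra object and its Fubini hull. The two bounds agree for weakly amenable categories, provided the base is nuclear or the inclusion is irreducible. In general they differ: we construct an irreducible C*-discrete inclusion over a simple nuclear C*-algebra with a non-discrete intermediate algebra. Hence the lattices of intermediate C*-algebras and intermediate subfactors need not match. We also show that the three proposed notions of discreteness are distinct.
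\end{abstract}

\section{Introduction}

A basic test for an invariant of an inclusion of operator algebras is whether it accounts for the algebras in between. The standard invariant of an irreducible extremal discrete subfactor passes this test: intermediate subfactors correspond to subalgebra objects \cite{ILP98,JP19}.

Irreducible C*-discrete inclusions were introduced and classified by Hern\'andez Palomares and Nelson \cite{HPN23}. Hataishi and Hern\'andez Palomares then removed irreducibility. Their reconstruction theorem \cite[Theorem B]{HHP25} identifies the C*-discrete extensions of $A$ with the crossed products $A\rtimes\bbB$, where $\bbB$ is a C*-algebra object over $\fgpBim(A)$ with a faithful state. That theorem describes an intermediate algebra $A\subset D\subset A\rtimes\bbB$ only if $D$ is already known to be C*-discrete. Whether this is automatic, for simple $A$ and irreducible inclusions, is asked in the introductions of \cite{HPN24,Muk24}. The question returns in the closing remark of \cite{HHP25}, as the obstacle to matching intermediate C*-algebras with intermediate subfactors.

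The answer is positive for finite index inclusions \cite{Izu02}, for outer actions of discrete groups \cite{CS19}, and for minimal actions of compact groups \cite{Muk24,Izu24}. Most recently, Kwa\'sniewski and Meyer settled the case of regular inclusions \cite{KM26}. For arbitrary irreducible C*-discrete inclusions over a simple separable base, Hern\'andez Palomares and Mukohara proved that all intermediate algebras are simple \cite{HPM25}. For group crossed products over non-simple bases, see \cite{KU24}.

We now describe our results. After the preliminaries in Section 2, we define in Section 3 the Fourier coefficients of an element of $A\rtimes\bbB$. The \emph{Fubini hull} $A\rtimes^F\bbD$ of a C*-subalgebra object $\bbD\subset\bbB$ consists of the elements whose coefficients have all their slices in $\bbD$. Reconstruction then extends to all intermediate algebras in the following form.

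\begin{thmalpha}[Theorems \ref{thm:sandwich} and \ref{thm:galois}]\label{A}
Let $A$ be unital, simple and separable, and let $A\subset B=A\rtimes\bbB$ be C*-discrete, not necessarily irreducible. Every intermediate C*-algebra $D$ is projective-quasi-regular over $A$, and there is a unique C*-subalgebra object $\bbD\subset\bbB$ with
\[A\rtimes\bbD\subset D\subset A\rtimes^F\bbD.\]
Suppose moreover that $\bbB$ is supported on a weakly amenable category, and that $A$ is nuclear or $A'\cap B=\bbC$. Then $\bbD\mapsto A\rtimes\bbD$ is a lattice isomorphism onto the set of all intermediate C*-algebras.
\end{thmalpha}

\noindent No traciality is needed, nor any expectation onto $D$. The proof adapts the averaging method of Cameron and Smith \cite{CS19}, using the freeness theorem of \cite{HPM25}. For the trivial category, the statement goes back to Zacharias and Zsid\'o \cite{Zac01,Zsi00}.

Our main result, proved in Section 4, is that weak amenability cannot simply be omitted. This answers the question above in the negative.

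\begin{thmalpha}[Theorem \ref{thm:counter}]\label{B}
There is an irreducible C*-discrete inclusion $A\subset B$ of unital simple separable C*-algebras with an intermediate C*-algebra that is not C*-discrete over $A$. One can take $A$ to be nuclear with a unique tracial state, or $A\cong\cO_2$.
\end{thmalpha}

\noindent The example is built on the wreath product of Thompson's group $V$ with a group containing expanders \cite{Osa20}. We use the ghost projection of the expanders, familiar from \cite{HLS02}, to average over arbitrarily large sets of coordinates of the wreath product. These averages let $B$ distinguish the even-indexed expanders from the odd-indexed ones, which a certain C*-discrete subalgebra cannot do.

Three conditions are considered in \cite{HHP25}: C*-discrete implies projective-quasi-regular (PQR), which implies being an ind-inclusion. The converses are left open there. Section 5 disposes of both with short examples.

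\begin{thmalpha}[Theorem \ref{thm:flavors}]\label{C}
Neither implication can be reversed, even for irreducible inclusions over a simple nuclear C*-algebra.
\end{thmalpha}

Section 6 returns to \cite[Theorem D]{HHP25}, where an irreducible C*-discrete inclusion $A\subset B$ is completed to a discrete subfactor $N\subset M$. There one has maps $\Phi(D)=D''$ and $\Psi(P)=A\rtimes\bbP$ between the two intermediate lattices, with $\Phi\circ\Psi=\id$.

\begin{thmalpha}[Theorems \ref{thm:fibres} and \ref{thm:notinjective}]\label{D}
For $A$ simple and separable, the fibre of $\Phi$ over $P$ is the interval between $\Psi(P)$ and $B\cap P$. We have $\Psi\circ\Phi=\id$ if $M$ is finite or the category is weakly amenable. This identity fails for some inclusion with $N$ the hyperfinite ${\rm II}_1$-factor.
\end{thmalpha}

\section{Preliminaries}

All inclusions are unital. We write $\odot$ for the algebraic tensor product, $\otimes$ for the minimal one, and $\boxtimes$ for the relative tensor product over $A$. Crossed products by groups are reduced.

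\subsection{C*-discrete inclusions}

We recall the setting of \cite[\S\S2--4]{HHP25}. Let $A$ have trivial center. Let $\fgpBim(A)$ be the unitary tensor category of bi-Hilbertian $A$-bimodules that are finitely generated projective on both sides, and let $\Irr(A)$ represent its irreducible objects.

For $K\in\Irr(A)$, the bimodule $\cL_A(K)\cong K\boxtimes\overline K$ has a single trivial summand $A\,1_K$. We scale the left inner product so that ${}_A\langle\xi,\eta\rangle1_K$ is the component of $|\xi\rangle\langle\eta|$ in this summand. There is a finite left basis $(v^K_l)_l$, so that $\xi=\sum_l{}_A\langle\xi,v^K_l\rangle v^K_l$ for all $\xi\in K$.

Let $E:B\to A$ be a faithful conditional expectation, and let $\cE=\overline{B\Omega}$ be the associated $A$-$A$-correspondence. The C*-algebra object of the inclusion has as its fibre $\bbB(K)$ the space of bimodule maps $K\to B$. By C*-Frobenius reciprocity \cite{HPN23}, this is the space of $A$-central elements of the bimodule
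\[\cV_K:=\cL_B(K\boxtimes B,B),\]
through $f(\xi)=f(\xi\boxtimes1)$. It inherits an operator space structure from $\cV_K$. The elements $f(\xi)$ span a $*$-subalgebra $B^\diamond\cong\bigoplus_{K\in\Irr(A)}K\odot\bbB(K)$.

\begin{defn}
The inclusion is \emph{C*-discrete} if $B^\diamond$ is dense in $B$, in which case $B=A\rtimes\bbB$. It is \emph{PQR} if $B^\diamond\Omega$ is dense in $\cE$. It is an \emph{ind-inclusion} if $\cE$ is an orthogonal sum of objects of $\fgpBim(A)$.
\end{defn}

In the first two cases $\cE=\bigoplus_KK\otimes H_K$, where the Hilbert space $H_K$ of bimodule maps $K\to\cE$ contains $\bbB(K)$ densely. If $A'\cap B=\bbC$, all $\bbB(K)$ are finite dimensional \cite{JP19,HPN23}.

A \emph{C*-subalgebra object} $\bbD\subset\bbB$ is a unital $*$-subalgebra object with closed fibres. As $E$ is faithful, $A\rtimes\bbD$ is the closure of $\bigoplus_KK\odot\bbD(K)$ in $B$. An intermediate algebra $D$ is always given the expectation $E|_D$. Its C*-algebra object is
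\begin{equation}\label{eq:object}
\bbD(K)=\{f\in\bbB(K)\mid f(K)\subset D\}.
\end{equation}

\subsection{Averaging operators}

An \emph{averaging operator} is an expression $\mu(\xi)=\sum_{i=1}^na_i^*\xi a_i$, where $a_i\in A$ and $\sum_ia_i^*a_i=1$. It acts completely contractively on each $K\in\fgpBim(A)$ and each $\cV_K$, commutes with bimodule maps, and fixes central vectors. Averaging operators are closed under composition. The next theorem says that the action of $\fgpBim(A)$ on $A$ is \emph{free} in the sense of \cite[\S4]{HPN24}.

\begin{thm}[{\cite[Corollary B]{HPM25}}]\label{thm:free}
Let $A$ be unital, simple and separable, and let $L\in\Irr(A)$ be non-trivial. Then $\inf_\mu\|\mu(\xi)\|=0$ for every $\xi\in L$, where $\mu$ runs over the averaging operators.
\end{thm}

\subsection{Weak amenability}

Let $\cC$ be a unitary tensor category and $\psi:\Irr(\cC)\to\bbC$ a function. For $X,Y\in\cC$, the algebra $\End(X\boxtimes Y)$ is spanned by the morphisms $(1_X\boxtimes t)(s\boxtimes1_Y)$, where $s:X\to X\boxtimes K$, $t:K\boxtimes Y\to Y$, and $K$ is irreducible. Multiplying such a morphism by $\psi(K)$ defines a linear map $\theta^\psi_{X,Y}$. Put $\|\psi\|_{cb}=\sup_{X,Y}\|\theta^\psi_{X,Y}\|_{cb}$.

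Following Popa and Vaes \cite{PV15}, $\cC$ is \emph{weakly amenable} if some $\|\cdot\|_{cb}$-bounded net of finitely supported functions converges pointwise to $1$. Amenable categories and the Temperley--Lieb--Jones categories are examples. We say that $\bbB$ is \emph{supported} on a full unitary tensor subcategory $\cC\subset\fgpBim(A)$ if it vanishes on the irreducibles outside $\cC$.

\section{Reconstruction of intermediate algebras}

In this section $A$ is unital, simple and separable, and $A\subset B=A\rtimes\bbB$ is C*-discrete.

\subsection{Fourier coefficients}

\begin{lem}\label{lem:net}
For each pure state $\varphi$ of $A$ there is a net of averaging operators $\mu_\lambda$ such that $\mu_\lambda(a)\to\varphi(a)1$ for all $a\in A$, and $\mu_\lambda(\xi)\to0$ for all vectors $\xi$ in non-trivial irreducible bimodules.
\end{lem}

\begin{proof}
Fix $\epsilon>0$ and a finite set $F\subset A$. By excision \cite{AAP86}, there is a positive $c\in A$ of norm one with $\|c(a-\varphi(a))c\|<\epsilon$ for $a\in F$. Put $k=(c-\frac12)_+$ and $g=\max(c,\frac12)^{-1}$, so that $k=cgk$ and $\|g\|\leq2$. By simplicity, $1=\sum_id_i^*k^2d_i$ for some $d_i\in A$. The averaging operator $\mu$ with coefficients $kd_i$ satisfies $\|\mu(a)-\varphi(a)\|<4\epsilon$ for $a\in F$.

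Now let $\xi_1,\dots,\xi_m$ lie in non-trivial irreducibles. Apply Theorem \ref{thm:free} to $\mu(\xi_1)$, compose the resulting operator with $\mu$, and repeat for $\xi_2,\dots,\xi_m$. Each step preserves the estimates already obtained.
\end{proof}

For $K\in\Irr(A)$ and $\eta\in K$, define $c_\eta:B^\diamond\to A\odot\bbB(K)$ by
\[c_\eta(f(\xi))=\delta_{K,L}\ {}_A\langle\xi,\eta\rangle\otimes f\qquad(L\in\Irr(A),\ \xi\in L,\ f\in\bbB(L)).\]

\begin{prop}\label{prop:coeff}
The map $c_\eta$ extends to a bounded map $B\to A\otimes\bbB(K)$. For $b\in B$ and $\varphi\in A^*$, the slice $(\varphi\otimes\id)c_\eta(b)\in\bbB(K)$ takes values in the closed span of $AbA$.
\end{prop}

\begin{proof}
Let $b\langle\eta|\in\cV_K$ be the operator $\xi\boxtimes b'\mapsto b\langle\eta,\xi\rangle_Ab'$. If $b=f(\xi)$, it is the image of $|\xi\rangle\langle\eta|$ under the bounded bimodule map
\[L\boxtimes\overline K\cong\cL_A(K,L)\to\cV_K,\qquad T\mapsto f\circ(T\boxtimes1).\]
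Let $\varphi$ be pure. Decomposing $L\boxtimes\overline K$ into irreducibles and using Lemma \ref{lem:net}, we obtain
\begin{equation}\label{eq:limit}
\lim_\lambda\mu_\lambda\big(a^*\,b\langle\eta|\,a'\big)=\big(\varphi(a^*\,\cdot\,a')\otimes\id\big)c_\eta(b)\qquad(b\in B^\diamond,\ a,a'\in A).
\end{equation}

The GNS representation $(\pi,\zeta)$ of $\varphi$ is faithful and irreducible. Given orthonormal vectors $\zeta_1,\dots,\zeta_m$, Kadison transitivity for $M_m(A)$ provides a contractive row $(a_1,\dots,a_m)$ with $\pi(a_i)\zeta=\zeta_i$. The matrix $[a_i^*\,b\langle\eta|\,a_j]$ has norm at most $\|b\|\|\eta\|$. By \eqref{eq:limit}, so does the compression of $(\pi\otimes\id)c_\eta(b)$ to the span of the $\zeta_i$. Hence $\|c_\eta\|\leq\|\eta\|$, and \eqref{eq:limit} extends to all $b\in B$.

Each $\mu_\lambda(b\langle\eta|)$ maps $K\boxtimes1$ into the span of $AbA$. This proves the second claim for pure states. Slices depend weak$^*$-to-norm continuously on $\varphi$ in bounded sets, so the Krein--Milman theorem gives the claim for all $\varphi\in A^*$.
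\end{proof}

\subsection{The Fubini hull}

The following definition is modelled on Fubini products of C*-algebras \cite{Was76}.

\begin{defn}
For a C*-subalgebra object $\bbD\subset\bbB$, let $A\rtimes^F\bbD$ be the set of $b\in B$ such that $(\varphi\otimes\id)c_\eta(b)\in\bbD(K)$ for all $K\in\Irr(A)$, $\eta\in K$ and $\varphi\in A^*$.
\end{defn}

This is a closed subspace of $B$ containing $A\rtimes\bbD$.

\begin{thm}[Theorem \ref{A}, first part]\label{thm:sandwich}
For every intermediate C*-algebra $D$, the object \eqref{eq:object} is the unique C*-subalgebra object with $A\rtimes\bbD\subset D\subset A\rtimes^F\bbD$. The inclusion $A\subset D$ is PQR.
\end{thm}

\begin{proof}
The first containment is clear, and the second is Proposition \ref{prop:coeff}. Suppose $\bbD'$ also satisfies both. The first gives $\bbD'\subset\bbD$. For $f\in\bbD(K)$ and $\xi\neq0$, the second applied to $c_\xi(f(\xi))={}_A\langle\xi,\xi\rangle\otimes f$ gives $f\in\bbD'(K)$.

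For $T\in H_K$, let $\ell_T$ be the bounded functional $f\mapsto\langle T,f\rangle_{H_K}$ on $\bbB(K)$. Then
\begin{equation}\label{eq:pairing}
(\id\otimes\ell_T)c_\eta(b)={}_A\langle T^*(b\Omega),\eta\rangle
\end{equation}
holds on $B^\diamond$, hence on $B$. If $b\in A\rtimes^F\bbD$ and $T\perp\bbD(K)$, the left side vanishes for all $\eta$, so $T^*(b\Omega)=0$. Therefore $b\Omega\in\bigoplus_KK\otimes\overline{\bbD(K)}=\overline{D^\diamond\Omega}$. In particular $D^\diamond\Omega$ is dense in $\overline{D\Omega}$.
\end{proof}

Equation \eqref{eq:pairing} also shows that an element of $B$ is determined by its coefficients $c_\eta(b)$.

\subsection{The Galois correspondence}

\begin{lem}\label{lem:mult}
Let $\bbB$ be supported on $\cC$, and let $\psi:\Irr(\cC)\to\bbC$. The map $m_\psi$ on $B^\diamond$ that multiplies $K\odot\bbB(K)$ by $\psi(K)$ has norm at most $\|\psi\|_{cb}$.
\end{lem}

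\begin{proof}
Write $b=\sum_if_i(\xi_i)$ with $\xi_i\in K_i\in\Irr(\cC)$. Let $Y\subset\cE$ be a finite sum of irreducible summands, with projection $p$. Define bimodule maps $t_i:K_i\boxtimes Y\to Y$ by $t_i(\xi\boxtimes\zeta)=pf_i(\xi)\zeta$, and right module maps $s_i:A\to A\boxtimes K_i$ by $s_i(a)=1\boxtimes\xi_ia$. On $A\boxtimes Y=Y$ we have
\[pbp=\sum_i(1\boxtimes t_i)(s_i\boxtimes1),\qquad p\,m_\psi(b)\,p=\sum_i\psi(K_i)(1\boxtimes t_i)(s_i\boxtimes1).\]

The right Hilbert $A$-modules $A\boxtimes X$, for $X\in\cC$, form a cyclic $\cC$-module C*-category. By the Gelfand--Naimark theorem of \cite[\S4]{JP17}, every such category has a faithful, hence isometric, unitary module functor into the unitary ind-completion $\Hilb(\cC)$. So both norms are unchanged if we replace $A$ by an object $H\in\Hilb(\cC)$ and the $s_i$ by their images $H\to H\boxtimes K_i$.

Compress to $X\boxtimes Y$, where $X\in\cC$ is a subobject of $H$. The second sum then becomes the image of the first under $\theta^\psi_{X,Y}$. Taking the supremum over $X$ gives $\|p\,m_\psi(b)\,p\|\leq\|\psi\|_{cb}\|b\|$. Now take the supremum over $Y$, using that $B$ acts faithfully on $\cE$.
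\end{proof}

\begin{thm}[Theorem \ref{A}, second part]\label{thm:galois}
We have $A\rtimes^F\bbD=A\rtimes\bbD$ in each of the following cases.
\begin{itemize}
\item[(a)] There is a bounded $A$-bimodular projection of $B$ onto $A\rtimes\bbD$.
\item[(b)] $\bbB$ is supported on a weakly amenable category, and either $A$ is nuclear or all $\bbB(K)$ are finite dimensional.
\end{itemize}
In case (b), $\bbD\mapsto A\rtimes\bbD$ is a lattice isomorphism onto the set of intermediate C*-algebras.
\end{thm}

\begin{proof}
Let $b\in A\rtimes^F\bbD$.

(a) If $\theta$ is the projection, then $(\varphi\otimes\id)c_\eta(\theta(b'))=\theta\circ\big((\varphi\otimes\id)c_\eta(b')\big)$ for $b'\in B^\diamond$, hence for all $b'\in B$. So $b$ and $\theta(b)$ have the same coefficients, and are equal.

(b) The map $\kappa_K:A\otimes\bbB(K)\to\cV_K$, $a\otimes f\mapsto af$, is bounded. This is clear if $\bbB(K)$ is finite dimensional. For nuclear $A$, it holds because $A$ commutes with $\bbB(K)$ inside $\cL_B((K\boxtimes B)\oplus B)$.

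Moreover, $c_\eta(b)\in A\otimes\bbD(K)$. This too is clear in finite dimensions. For nuclear $A$, apply to the first leg finite rank ucp maps converging pointwise to $\id_A$.

Let $\psi$ belong to a net witnessing weak amenability. The finite sum
\[m_\psi(b')=\sum_K\psi(K)\sum_l\kappa_K\big(c_{v^K_l}(b')\big)(v^K_l\boxtimes1)\]
represents $m_\psi$ on $B^\diamond$, hence on $B$. Thus $m_\psi(b)\in A\rtimes\bbD$. By Lemma \ref{lem:mult}, $m_\psi(b)\to b$ along the net. The last assertion follows from Theorem \ref{thm:sandwich}.
\end{proof}

\section{A non-discrete intermediate algebra}

Thompson's group $V$ acts on $Z=\{0,1\}^\bbN$ by prefix replacements. Put
\[W_0=C^*_r(V)\subset W=C(Z)\rtimes V,\]
and let $\tau$ be the canonical trace of $W_0$.

\subsection{Two states with forced extensions}

The next lemma is where we use that $V$ preserves no probability measure on $Z$.

\begin{lem}\label{lem:states}
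There are a matrix algebra $\cM$, a unital abelian $*$-subalgebra $\cA\subset\cM$, self-adjoint elements $t\in\cA\otimes W_0$ and $f\in W$, and states $\omega_0,\omega_1$ of $\cM\otimes W_0$ such that:
\begin{itemize}
\item[(1)] $\omega_0$ and $\omega_1$ agree on $\cA\otimes W_0$, and vanish at $t$;
\item[(2)] if a state $\rho$ of $\cM\otimes W$ satisfies $\rho|_\cM=\omega_j|_\cM$ and $\rho(t)=0$, then $\rho(f)=j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s_0\in V$ cyclically permute the prefixes $1,00,01$, and let $s_1\in V$ cyclically permute $0,10,11$. Put $\Theta=\{0,1\}\times\bbZ/3$. For $\theta=(i,k)\in\Theta$, let $e_\theta\in W_0$ be the $k$-th spectral projection of $s_i$, so that $\tau(e_\theta)=\frac13$.

Let $\chi\in C(Z)$ be the indicator of the sequences beginning with $1$. Its three translates under the powers of $s_i$ add up to the constant $1+i$. Therefore
\begin{equation}\label{eq:forced}
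e_\theta\chi e_\theta=\tfrac{1+i}3\,e_\theta.
\end{equation}

For $j\in\{0,1\}$, put $\lambda_j(i,k)=\frac29$ if $i=j$, and $\lambda_j(i,k)=\frac19$ otherwise. For $\theta=(i,k)$ and $\theta'=(i',k')$, put
\[\pi_j(\theta,\theta')=\frac{\lambda_j(\theta)}6+\frac{\delta_{i,i'}}{18}\Big(\delta_{k,k'}-\frac13\Big).\]
These numbers are non-negative, and $\sum_{\theta'}\pi_j(\theta,\theta')=\lambda_j(\theta)$. Since $\sum_ke_{(i,k)}=1$, we have
\begin{align}
\sum_\theta\pi_j(\theta,\theta')e_\theta&=\tfrac1{18}\big(e_{\theta'}+\tfrac23\big),\label{eq:column}\\
\sum_{\theta'}\pi_j(\theta,\theta')e_{\theta'}&=\tfrac13\lambda_j(\theta)+\tfrac1{18}\big(e_\theta-\tfrac13\big).\label{eq:row}
\end{align}

Let $\cM=\End(\bbC^\Theta\otimes\bbC^\Theta)$, and let $\cA$ be spanned by the projections $a_{\theta'}$ onto $\bbC^\Theta\otimes\delta_{\theta'}$. Let $\sigma_{j,\theta}$ be the vector functional of $\delta_\theta\otimes\sum_{\theta'}\pi_j(\theta,\theta')^{1/2}\delta_{\theta'}$. Define
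\[\omega_j=\sum_\theta\sigma_{j,\theta}\otimes3\tau(e_\theta\,\cdot\,),\qquad t=\tfrac59-\sum_{\theta'}a_{\theta'}\otimes e_{\theta'},\qquad f=9\chi-4.\]
By \eqref{eq:column}, the restriction of $\omega_j$ to $\cA\otimes W_0$ does not depend on $j$.

Suppose $\rho|_\cM=\omega_j|_\cM$. Let $\cM_0=\bigoplus_\theta\End(\delta_\theta\otimes\bbC^\Theta)$, which contains $\cA$. On each summand of $\cM_0$, the functional $\rho$ is a multiple of a pure state. Hence $\rho=\sum_\theta\sigma_{j,\theta}\otimes\rho_\theta$ on $\cM_0\otimes W$, for some states $\rho_\theta$ of $W$. By \eqref{eq:row},
\[\rho(t)=\tfrac1{18}\sum_\theta\big(1-\rho_\theta(e_\theta)\big).\]
The same computation gives $\omega_j(t)=0$. If $\rho(t)=0$, then $\rho_\theta(e_\theta)=1$ for all $\theta$, and \eqref{eq:forced} yields $\rho(\chi)=\sum_\theta\lambda_j(\theta)\frac{1+i}3=\frac{4+j}9$.
\end{proof}

\subsection{Averages over expanders}

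By \cite[Theorem 4]{Osa20}, some finitely generated group $\Gamma$ contains an expander sequence isometrically in its Cayley graph. So we have a finite symmetric generating set $S\ni e$ and finite sets $Y_n\subset\Gamma$, for $n\geq1$, with $|Y_n|\to\infty$ and the following property. The graphs on $Y_n$ with edges $\{y,sy\}$, $s\in S$, are connected, and the non-zero eigenvalues of their Laplacians are uniformly bounded away from $0$. After passing to a subsequence,
\begin{equation}\label{eq:local}
\lim_n\frac{|Y_n\cap\bigcap_{g\in F}gY_n|}{|Y_n|}\quad\text{exists for every finite }F\subset\Gamma.
\end{equation}
Having done so, let $j_n\in\{0,1\}$ be the parity of $n$.

The group $\Lambda=(\bigoplus_\Gamma V)\rtimes\Gamma$ acts on $X=Z^\Gamma$. We regard every $\Gamma$-C*-algebra $R$ as a $\Lambda$-C*-algebra through the quotient map. Then
\[(R\otimes C(X))\rtimes\Lambda=(R\otimes W^{\otimes\Gamma})\rtimes\Gamma,\qquad R\rtimes\Lambda=(R\otimes W_0^{\otimes\Gamma})\rtimes\Gamma.\]
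We denote all actions by $\alpha$ and the implementing unitaries by $u_g$. The copy of $b$ at the site $h$ is $b^{(h)}$, so $\alpha_g(b^{(h)})=b^{(gh)}$. Put
\[\cU=(M_2\otimes\cM)^{\otimes\Gamma},\qquad\cT_0=\cU\otimes W_0^{\otimes\Gamma}\subset\cT=\cU\otimes W^{\otimes\Gamma}.\]
For $b\in\cM\otimes W$, write $\av_n(b)=|Y_n|^{-1}\sum_{y\in Y_n}b^{(y^{-1})}$. Fix a self-adjoint basis $(m_l)$ of $\cM$, and set
\[\zeta_n=\sum_l\big(\av_n(m_l)-\omega_{j_n}(m_l)\big)^2,\qquad h_n=\zeta_n+\av_n(t)^2\in\cT_0.\]

\begin{lem}\label{lem:parity}
There are continuous functions $\beta,\gamma:\mathbb R\to[0,1]$ with $\beta(0)=1$ and
\[\big\|\beta(h_n)\gamma(\av_n(f))-j_n\beta(h_n)\big\|\to0.\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:states}(2) and compactness of the state space, there is $\delta>0$ such that, for both $j$ and all states $\rho$ of $\cM\otimes W$,
\[\sum_l(\rho(m_l)-\omega_j(m_l))^2+\rho(t)^2\leq\delta\quad\Longrightarrow\quad|\rho(f)-j|\leq\tfrac13.\]
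Take $\beta$ supported in $[-\delta,\delta]$. Take $\gamma$ equal to $0$ below $\frac13$ and to $1$ above $\frac23$.

Fix $j$ and consider only those $n$ with $j_n=j$. We use the standard mean-field argument. Since $\|[\av_n(b),\av_n(b')]\|\leq2\|b\|\|b'\|/|Y_n|$, the sequences $(\av_n(b))_n$ generate a commutative C*-algebra modulo null sequences. Each character of it, composed with the unital positive map $b\mapsto(\av_n(b))_n$, is a state $\rho$. By the choice of $\beta$ and $\gamma$, every character vanishes on $\big(\beta(h_n)(\gamma(\av_n(f))-j)\big)_n$.
\end{proof}

We use the $M_2$-legs to mark copies of $Y_n$. Let $p_n=e_{11}^{(e)}\prod_ge_{22}^{(g)}$, where $g$ runs over $Y_n^{-1}S^nY_n\setminus\{e\}$. This is a non-zero projection, and
\begin{equation}\label{eq:marker}
\alpha_y(p_n)\,\alpha_{gy'}(p_n)=0\qquad(y,y'\in Y_n,\ g\in S^n,\ y\neq gy').
\end{equation}
Define $q,z\in\ell^\infty(\bbN,\cU)$ by
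\[q_n=\sum_{y\in Y_n}\alpha_y(p_n),\qquad z_n=\sum_{y\in Y_n}\alpha_y(p_n\zeta_n).\]

\begin{defn}
Let $R\subset\ell^\infty(\bbN,\cU)$ be the unital C*-algebra generated by $c_0(\bbN,\cU)$, the constant sequences in $\cA^{\otimes\Gamma}$, and the $\Gamma$-translates of $q$ and $z$.
\end{defn}

The translates of $q$ commute with each other, with those of $z$, and with $\cA^{\otimes\Gamma}$. By \eqref{eq:marker}, $z_n$ commutes with $\alpha_g(z_n)$ once $g\in S^n$. Also $\|[z_n,a^{(g)}]\|=O(|Y_n|^{-1})$ for $a\in\cA$, since the summands of $z_n$ lie under orthogonal projections commuting with $a^{(g)}$. So $R/c_0(\bbN,\cU)$ is commutative, and $R$ is a separable nuclear $\Gamma$-C*-algebra.

\begin{prop}\label{prop:x}
There is $x\in(R\otimes C(X))\rtimes\Lambda$ whose Fourier coefficients $x_g$, $g\in\Lambda$, all lie in $R\otimes1$, but which does not belong to $R\rtimes\Lambda$.
\end{prop}

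\begin{proof}
Write $B_R=(R\otimes C(X))\rtimes\Lambda$. The evaluations $R\to\cU$ induce a $*$-homomorphism $B_R\to\ell^\infty(\bbN,\cT\rtimes\Gamma)$. It is injective, because it is injective on Fourier coefficients. We identify $B_R$ with its image, which contains all null sequences.

\emph{Step 1: the ghost projection.} By \eqref{eq:marker}, the elements $e_{y,y'}=u_yp_nu_{y'}^*$, for $y,y'\in Y_n$, are matrix units with $\sum_ye_{y,y}=q_n$. The element $\Delta=\sum_{s\in S}q(\alpha_s(q)-u_s)q$ of $B_R$ has components
\[\Delta_n=\sum_{s\in S}\ \sum_{y\in Y_n\cap sY_n}(e_{y,y}-e_{y,s^{-1}y}).\]
These are the graph Laplacians. So $0$ is isolated in the spectrum of $\Delta$, and $\Pi=q\,1_{\{0\}}(\Delta)$ lies in $B_R$. Its components are $\Pi_n=w_nw_n^*$, where
\[w_n=|Y_n|^{-1/2}\sum_{y\in Y_n}u_yp_n.\]

\emph{Step 2: the element $x$.} Again by \eqref{eq:marker},
\[w_n^*w_n=p_n,\qquad w_n^*z_nw_n=p_n\zeta_n,\qquad w_n^*b^{(e)}w_n=p_n\av_n(b)\quad(b\in\cM\otimes W).\]
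Compressing $z$, $t^{(e)}$ and $f^{(e)}$ by $\Pi$, we see that $B_R$ contains
\[(w_n\zeta_nw_n^*)_n,\qquad(w_n\av_n(t)w_n^*)_n,\qquad(w_n\av_n(f)w_n^*)_n.\]
The map $b\mapsto w_nbw_n^*$ is a $*$-homomorphism on $(\cM\otimes W)^{\otimes\Gamma}$, since this algebra commutes with $p_n$. Functional calculus in $\Pi B_R\Pi$ and Lemma \ref{lem:parity} now give
\[x:=\big(j_n\,w_n\beta(h_n)w_n^*\big)_n\in B_R.\]
Every component of $x$ lies in $\cT_0\rtimes\Gamma=\cU\rtimes\Lambda$. Hence each coefficient $x_g\in C(X,R)$ becomes constant under every evaluation $R\to\cU$, and is therefore constant.

\emph{Step 3: a convergent sequence of states on $R\rtimes\Lambda$.} Let $\hat\omega_j$ be the $\Gamma$-invariant product state $(\tr\otimes\omega_j)^{\otimes\Gamma}$ of $\cT_0$. Extend it to $\cT_0\rtimes\Gamma$ through the canonical expectation. The number $\hat\omega_{j_n}(h_n)$ is a finite sum of variances of averages of $|Y_n|$ independent variables. Therefore
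\begin{equation}\label{eq:lln}
0\leq\hat\omega_{j_n}(\zeta_n)\leq\hat\omega_{j_n}(h_n)=O(|Y_n|^{-1}).
\end{equation}
Define states of $R\rtimes\Lambda$ by $\phi_n(b)=\hat\omega_{j_n}(w_n^*b_nw_n)/\tr(p_n)$. For $c\in R\otimes W_0^{\otimes\Gamma}$ and $g\in\Gamma$,
\begin{equation}\label{eq:phi}
\phi_n(cu_g)=\frac1{|Y_n|}\sum_{y\in Y_n\cap gY_n}\frac{\hat\omega_{j_n}\big(p_n\alpha_y^{-1}(c_n)p_n\big)}{\tr(p_n)}.
\end{equation}

We claim that $\phi_n(b)$ converges for every $b\in R\rtimes\Lambda$. Since $R/c_0(\bbN,\cU)$ is commutative, it suffices to take $b=cu_g$ with $c$ of one of the following three kinds.
\begin{itemize}
\item $c$ is a null sequence. Then $\phi_n(b)\to0$.
\item $c=\alpha_k(z)c'$ with $k\in\Gamma$. For large $n$ and all $y\in Y_n$, the element $p_n\alpha_{y^{-1}k}(z_n^2)p_n$ equals $p_n\zeta_n^2$ or $0$. So $\phi_n(\alpha_k(z)^2)\to0$ by \eqref{eq:lln}, and $\phi_n(b)\to0$ by the Cauchy--Schwarz inequality.
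\item $c=d\prod_{k\in F}\alpha_k(q)$ with $F\subset\Gamma$ finite and $d\in(\cA\otimes W_0)^{\otimes\Gamma}$. For large $n$ and all $y\in Y_n$, the element $p_n\alpha_{y^{-1}k}(q_n)$ equals $p_n$ if $y\in kY_n$, and $0$ otherwise. So \eqref{eq:phi} reads
\[\phi_n(b)=\frac{|Y_n\cap gY_n\cap\bigcap_{k\in F}kY_n|}{|Y_n|}\ \hat\omega_{j_n}(d).\]
By Lemma \ref{lem:states}(1), $\hat\omega_0(d)=\hat\omega_1(d)$. Hence $\phi_n(b)$ converges by \eqref{eq:local}.
\end{itemize}
This proves the claim.

If $x$ were in $R\rtimes\Lambda$, we would have $\phi_n(x)=j_n\hat\omega_{j_n}(\beta(h_n))$. This is $0$ for even $n$, and by \eqref{eq:lln} it tends to $1$ along odd $n$, contradicting the claim.
\end{proof}

\subsection{A simple coefficient algebra}

\begin{lem}\label{lem:Q}
There is a unital simple separable nuclear $\Lambda$-C*-algebra $Q\supset R$ with a unique tracial state and an equivariant ucp map $\kappa:Q\to R$ fixing $R$. Moreover, $\Lambda$ acts outerly on the tracial weak closure $Q''$.
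\end{lem}

\begin{proof}
We use an equivariant version of Goodearl's construction \cite{Goo92}. Let $(n_k)_{k\geq0}$ list every positive integer infinitely often. Put $\cU_k=(\cU\otimes M_2)^{\otimes k}$, with trivial action on the added copies of $M_2$. Let $R_\infty$ be the limit of the unital equivariant embeddings
\[R\otimes\cU_k\to R\otimes\cU_{k+1},\qquad r\otimes v\mapsto r\otimes v\otimes1\otimes e_{11}+1\otimes v\otimes r_{n_k}\otimes e_{22}.\]
Slicing the last two legs by the trace and by the $(1,1)$-entry gives equivariant ucp left inverses. These combine to an equivariant ucp map $R_\infty\to R$ fixing $R$.

As $\cU_k$ is UHF, a closed ideal of $R_\infty$ meets $R\otimes\cU_k$ in $J_k\otimes\cU_k$ for some ideal $J_k$ of $R$. If $r\in J_k$, then $r\in J_{k+1}$. If also $r_{n_k}\neq0$, then $1\in J_{k+1}$. So $R_\infty$ is simple.

A tracial state of $R_\infty$ amounts to a sequence of tracial states $\tau_k$ of $R$ with $\tau_k(r)=\frac12\tau_{k+1}(r)+\frac12\tr(r_{n_k})$. The unique solution is $\tau_k(r)=\sum_{l\geq k}2^{k-l-1}\tr(r_{n_l})$.

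Let $Q=R_\infty\otimes M_2^{\otimes\Lambda}$, with the Bernoulli action on the second factor. Slicing that factor by its trace gives $\kappa$. Suppose $g\neq e$ and $c\in Q''$ satisfies $ac=c\alpha_g(a)$ for all $a\in Q$. Take $a_k=\mathrm{diag}(1,-1)^{(k)}$ with $k\to\infty$ in $\Lambda$. Then $\|c\|_2^2=\tr(c^*a_kc\,\alpha_g(a_k))\to0$, so the action is outer.
\end{proof}

\subsection{The inclusion}

Let $\Sigma\subset V$ be the group of finitary automorphisms of the rooted binary tree. It is locally finite and acts transitively on the words of each length. It is also commensurated by $V$. Indeed, let $g\in V$ replace the prefixes $v_1,\dots,v_m$ by $v_1',\dots,v_m'$. Then $g$ conjugates the finite index subgroup of $\Sigma$ fixing the vertices $v_i$ onto the one fixing the vertices $v_i'$.

Hence $\Lambda_0=\bigoplus_\Gamma\Sigma$ is a locally finite commensurated subgroup of $\Lambda$. It acts minimally on $X$, preserves the uniform product measure $\nu$, and has finite orbits on locally constant functions. Define
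\[A=Q\rtimes\Lambda_0\ \subset\ D_0=Q\rtimes\Lambda\ \subset\ B=(Q\otimes C(X))\rtimes\Lambda.\]
Let $E_0$ be the canonical expectation of $B$ onto $B_0=(Q\otimes C(X))\rtimes\Lambda_0$. Following it by integration against $\nu$ gives a faithful conditional expectation $E:B\to A$.

The algebra $A$ is separable and nuclear. It is simple because the action on $Q$ is outer \cite{Kis81}, and it has a unique tracial state because the action on $Q''$ is outer \cite{Bed93}.

\begin{lem}\label{lem:discrete}
The inclusions $A\subset B$ and $A\subset D_0$ are irreducible and C*-discrete.
\end{lem}

\begin{proof}
Outerness, applied to the values of the Fourier coefficients, gives $Q'\cap B=C(X)$. Thus $A'\cap B=C(X)^{\Lambda_0}=\bbC$.

Let $C\subset\Lambda$ be a finite union of double $\Lambda_0$-cosets, and let $U\subset C(X)$ be a finite dimensional $\Lambda_0$-invariant subspace. The closed span $K(C,U)$ of the sets $QUu_g$, $g\in C$, is an $A$-bimodule.

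As a right module, it has a finite basis that is orthonormal for $E(\xi^*\eta)$. This consists of the elements $u_g\xi$, where $g$ represents $C/\Lambda_0$ and $\xi$ runs over an orthonormal basis of $\alpha_g^{-1}(U)\subset L^2(\nu)$. As a left module, it has a finite basis that is orthonormal for $E(\xi\eta^*)$. This consists of the elements $\xi u_g$, where $g$ represents $\Lambda_0\backslash C$ and $\xi$ runs over an orthonormal basis of $U$.

Both module norms are therefore equivalent to the norm of $B$, and $K(C,U)\in\fgpBim(A)$. These bimodules span a dense subspace of $B$. Those with $U=\bbC1$ span a dense subspace of $D_0$.
\end{proof}

\begin{thm}[Theorem \ref{B}]\label{thm:counter}
The set $D=\{b\in B\mid b_g\in Q\otimes1\text{ for all }g\in\Lambda\}$ is an intermediate C*-algebra. It has the same C*-algebra object as $D_0$, but $D\neq D_0$. In particular, $A\subset D$ is not C*-discrete. The same holds after tensoring all four algebras with $\cO_2$.
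\end{thm}

\begin{proof}
Evaluation at a point $\xi\in X$ induces a regular representation $\pi_\xi$ of $B$ on $\ell^2(\Lambda)\otimes Q$, with matrix entries $\pi_\xi(b)_{g,k}=\alpha_g^{-1}(b_{gk^{-1}})(\xi)$. The set $D$ is where all the $\pi_\xi$ agree, so it is a C*-algebra containing $D_0$.

The element $x$ of Proposition \ref{prop:x} lies in $D$. The map $\kappa$ induces a ucp map $B\to(R\otimes C(X))\rtimes\Lambda$ that fixes $x$ and sends $D_0$ into $R\rtimes\Lambda$. Hence $x\notin D_0$.

The correspondence $\cE$ is the orthogonal sum of the right submodules $\overline{u_gB_0\Omega}$, for $g\in\Lambda/\Lambda_0$. The components of $b\Omega$ are $u_gE_0(u_g^*b)\Omega$. For $b\in D$, comparing Fourier coefficients gives $E_0(u_g^*b)=E(u_g^*b)\in A$. Therefore
\[\overline{D\Omega}=\overline{D_0\Omega}=\bigoplus_KK\otimes\bbD_0(K),\]
where $\bbD_0$ is the C*-algebra object of $D_0$. No completion of $\bbD_0(K)$ is needed, since it is finite dimensional by irreducibility. So every bimodule map $K\to D$ belongs to $\bbD_0(K)$, and $\overline{D^\diamond}=D_0\neq D$.

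Tensoring with $\cO_2$ preserves irreducibility, C*-discreteness, the equality $\overline{D\Omega}=\overline{D_0\Omega}$ and the inequality $D\neq D_0$. So the last step applies again.
\end{proof}

To complete Theorem \ref{B}, note that $A\otimes\cO_2\cong\cO_2$ by \cite[Theorem 3.8]{KP00}, and that $B$ is simple by \cite[Corollary C]{HPM25}.

\section{Separating the flavors of discreteness}

For inclusions that need not lie inside a C*-discrete one, topological dynamics provides simpler examples. In this section $Q=M_2^{\otimes\bbZ}$ carries the shift, and $A=Q\rtimes\bbZ$. This algebra is simple and nuclear.

\begin{thm}[Theorem \ref{C}]\label{thm:flavors}
The algebra $A$ has an irreducible extension that is PQR but not C*-discrete. It also has one that is an ind-inclusion but not PQR.
\end{thm}

\begin{proof}
Let $(X,T)$ be a minimal system with an invariant probability measure $\nu$, measurably isomorphic to an irrational rotation. Let $D=(Q\otimes C(X))\rtimes\bbZ$, with the faithful expectation onto $A$ given by $\nu$. As in Lemma \ref{lem:discrete}, $Q'\cap D=C(X)$ and $A'\cap D=\bbC$.

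We have $\cE=L^2(\nu)\otimes A$. On the left, $Q$ acts on the second leg and the generator $u$ acts diagonally. An eigenfunction with eigenvalue $\lambda$ generates a copy of the irreducible bimodule $K_\lambda$, which is $A$ with left action twisted by the dual automorphism $u\mapsto\lambda u$. The eigenfunctions span $L^2(\nu)$, so $A\subset D$ is an ind-inclusion, and the $K_\lambda$ are the only irreducibles that occur.

A bimodule map $K_\lambda\to D$ is determined by the image of $1$. That image can be any element $\xi\in Q'\cap D=C(X)$ with $u\xi u^*=\lambda\xi$. Hence $D^\diamond$ is spanned by the sets $\xi A$, where $\xi$ is a \emph{continuous} eigenfunction.

For a Sturmian subshift, the continuous eigenfunctions span a dense subspace of $L^2(\nu)$. Their closed span in $C(X)$ is a proper subalgebra $C(\mathbb T)$. So the inclusion is PQR but not C*-discrete.

By Lehrer's theorem \cite{Leh87}, an irrational rotation also has a strictly ergodic, topologically mixing model. Its continuous eigenfunctions are constant. So $D^\diamond=A$, and the inclusion is not PQR.
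\end{proof}

\section{von Neumann vs C*-lattices}

We recall the setting of \cite[\S6]{HHP25}. A category $\cC$ acts outerly and compatibly on $A$ and on a ${\rm II}_1$-factor $N=A''$. For a connected C*-algebra object $\bbB$, the algebra $B=A\rtimes\bbB$ is weakly dense in the discrete extension $M=N\rtimes\bbB$. Writing $L^2K$ for the $N$-bimodule corresponding to $K$, we have $L^2M=\bigoplus_KL^2K\otimes\bbB(K)$.

The fibre $\bbB(K)$ is also the space of $N$-bimodule maps from the bounded vectors of $L^2K$ to $M$. Those with values in an intermediate von Neumann algebra $P$ form a subalgebra object $\bbP$. The maps $\Psi(P)=A\rtimes\bbP$ and $\Phi(D)=D''$ satisfy $\Phi\circ\Psi=\id$.

\begin{thm}[Theorem \ref{D}, first part]\label{thm:fibres}
Suppose $A$ is simple and separable. Then $\Psi(\Phi(D))=\overline{D^\diamond}$ for every intermediate C*-algebra $D$, and
\[\Phi^{-1}(P)=\{D\mid\Psi(P)\subset D\subset B\cap P\}.\]
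This fibre is a single point if $\cC$ is weakly amenable, or if there is a normal conditional expectation $M\to P$. The latter always holds when $M$ is finite.
\end{thm}

\begin{proof}
Let $P=D''$. Clearly $\bbD\subset\bbP$. Since $A\subset D$ is PQR by Theorem \ref{thm:sandwich}, in $L^2M$ we have
\[\overline{P\Omega}=\overline{D\Omega}=\bigoplus_KL^2K\otimes\bbD(K).\]
Hence $\bbP=\bbD$. This gives the first formula, and shows that $\Psi(P)\subset D\subset B\cap P$. Conversely, every algebra in that interval has weak closure $P$.

A normal conditional expectation $E_P:M\to P$ is $N$-bimodular, so $E_P\circ f\in\bbP(K)$ for all $f\in\bbB(K)$. It therefore restricts to a projection of $B$ onto $A\rtimes\bbP$. The assertions about single points now follow from Theorems \ref{thm:sandwich} and \ref{thm:galois}.
\end{proof}

It remains to place the example of Section 4 in this setting. Compatibility is phrased in \cite{HHP25} through a completion functor that is fully faithful and takes spherical values. Only its restriction to the acting category enters the comparison there, and it is on that category that we verify these properties.

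\begin{thm}[Theorem \ref{D}, second part]\label{thm:notinjective}
Let $A\subset B$ be the inclusion of Lemma \ref{lem:discrete}, and let $\cC\subset\fgpBim(A)$ be generated by the bimodules $K(C,U)$. The tracial weak closure $N$ of $A$ is the hyperfinite ${\rm II}_1$-factor. The functor $K\mapsto L^2K=K\boxtimes L^2N$ is fully faithful on $\cC$, with spherical values. For the resulting subfactor, $\Psi\circ\Phi\neq\id$.
\end{thm}

\begin{proof}
The first claim holds because $A$ is infinite dimensional, simple, nuclear and has a unique trace. We have $N=Q''\rtimes\Lambda_0$. Uniqueness of the trace also makes the left $A$-action on each $L^2K$ extend normally to $N$. So completion is a unitary tensor functor, and $K$ sits densely in $L^2K$ as a space of bounded vectors, compatibly with tensor products.

The conjugate of $K(C,U)$ is isomorphic to $K(C,U)^*$, which lies in another bimodule of the same form. So every object of $\cC$ is a summand of a finite sum of tensor products of such bimodules. Any such sum has a finite orthonormal right basis $(\xi_i)$ with $\xi_ic=\alpha_{g_i}(c)\xi_i$ for all $c\in Q$ and some $g_i\in\Lambda$.

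In two such bases, an $N$-bimodule map has matrix entries $T_{li}\in N$ satisfying $T_{li}c=\alpha_g(c)T_{li}$ for $c\in Q$, where $g=(g_l')^{-1}g_i$. By outerness, $T_{li}$ is a multiple of $u_g$ if $g\in\Lambda_0$, and is zero otherwise. So $T_{li}\in A$, which proves fullness. Faithfulness is clear.

As a $Q''$-bimodule, $L^2K$ is a sum of the pairwise inequivalent bimodules $L^2(Q'')u_g$, with finite multiplicities $m(g)$ that are constant on double $\Lambda_0$-cosets. Its right and left $N$-dimensions are $\sum_{g\in\Lambda/\Lambda_0}m(g)$ and $\sum_{g\in\Lambda_0\backslash\Lambda}m(g)$. The ratio between the numbers of left and right cosets in $\Lambda_0g\Lambda_0$ defines a homomorphism $\Lambda\to\mathbb Q_{>0}$. It is trivial on $\Gamma$, which normalizes $\Lambda_0$, and on the perfect group $\bigoplus_\Gamma V$. So the two dimensions agree.

Finally, Theorems \ref{thm:counter} and \ref{thm:fibres} give $\Psi(\Phi(D))=D_0\neq D$.
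\end{proof}

\begin{rem}
Our counterexample depends on the expanders in $\Gamma$. We do not know exactly which categories satisfy the conclusion of Theorem \ref{thm:galois}(b). The case of $\mathsf{Rep}(SU_q(3))$, for $0<q<1$, is not decided by the results above.
\end{rem}

\begin{thebibliography}{HPM25}
\small

\bibitem[AAP86]{AAP86} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. \textbf{38} (1986).

\bibitem[B\'ed93]{Bed93} E.~B\'edos, \emph{On the uniqueness of the trace on some simple C*-algebras}, J. Operator Theory \textbf{30} (1993).

\bibitem[CS19]{CS19} J.~Cameron and R.~R. Smith, \emph{A Galois correspondence for reduced crossed products of simple C*-algebras by discrete groups}, Canad. J. Math. \textbf{71} (2019).

\bibitem[Goo92]{Goo92} K.~R. Goodearl, \emph{Notes on a class of simple C*-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992).

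\bibitem[HHP25]{HHP25} L.~Hataishi and R.~Hern\'andez Palomares, \emph{Inclusions of operator algebras from tensor categories: beyond irreducibility}, arXiv:2504.05247.

\bibitem[HLS02]{HLS02} N.~Higson, V.~Lafforgue, and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem[HPM25]{HPM25} R.~Hern\'andez Palomares and M.~Mukohara, \emph{Properly outer actions of tensor categories on C*-algebras}, arXiv:2511.09991.

\bibitem[HPN23]{HPN23} R.~Hern\'andez Palomares and B.~Nelson, \emph{Discrete inclusions of C*-algebras}, arXiv:2305.05072.

\bibitem[HPN24]{HPN24} R.~Hern\'andez Palomares and B.~Nelson, \emph{Remarks on C*-discrete inclusions}, arXiv:2409.18161.

\bibitem[ILP98]{ILP98} M.~Izumi, R.~Longo, and S.~Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. \textbf{155} (1998).

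\bibitem[Izu02]{Izu02} M.~Izumi, \emph{Inclusions of simple C*-algebras}, J. Reine Angew. Math. \textbf{547} (2002).

\bibitem[Izu24]{Izu24} M.~Izumi, \emph{Minimal compact group actions on C*-algebras with simple fixed point algebras}, arXiv:2405.03231.

\bibitem[JP17]{JP17} C.~Jones and D.~Penneys, \emph{Operator algebras in rigid C*-tensor categories}, Comm. Math. Phys. \textbf{355} (2017).

\bibitem[JP19]{JP19} C.~Jones and D.~Penneys, \emph{Realizations of algebra objects and discrete subfactors}, Adv. Math. \textbf{350} (2019).

\bibitem[Kis81]{Kis81} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple C*-algebras}, Comm. Math. Phys. \textbf{81} (1981).

\bibitem[KM26]{KM26} B.~K. Kwa\'sniewski and R.~Meyer, \emph{C*-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem[KP00]{KP00} E.~Kirchberg and N.~C. Phillips, \emph{Embedding of exact C*-algebras in the Cuntz algebra $\cO_2$}, J. Reine Angew. Math. \textbf{525} (2000).

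\bibitem[KU24]{KU24} M.~Kennedy and D.~Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

\bibitem[Leh87]{Leh87} E.~Lehrer, \emph{Topological mixing and uniquely ergodic systems}, Israel J. Math. \textbf{57} (1987).

\bibitem[Muk24]{Muk24} M.~Mukohara, \emph{Inclusions of simple C*-algebras arising from compact group actions}, arXiv:2401.13989.

\bibitem[Osa20]{Osa20} D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020).

\bibitem[PV15]{PV15} S.~Popa and S.~Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and C*-tensor categories}, Comm. Math. Phys. \textbf{340} (2015).

\bibitem[Was76]{Was76} S.~Wassermann, \emph{The slice map problem for C*-algebras}, Proc. London Math. Soc. (3) \textbf{32} (1976).

\bibitem[Zac01]{Zac01} J.~Zacharias, \emph{Splitting for subalgebras of tensor products}, Proc. Amer. Math. Soc. \textbf{129} (2001).

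\bibitem[Zsi00]{Zsi00} L.~Zsid\'o, \emph{A criterion for splitting C*-algebras in tensor products}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\end{thebibliography}

\end{document}
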